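# Deciding Which Flowcharts Are While Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some flowcharts cannot be written as while programs without auxiliary variables. Describing those that can is an open problem, known in Guarded Kleene Algebra with Tests (GKAT) as the characterization of solvable automata. We solve it by a combinatorial condition on the minimal automaton, for both language equivalence and bisimilarity. Testing the condition is PSPACE-complete, and takes polynomial time for every fixed set of primitive tests. A parametric form of the condition determines exactly how much auxiliary memory a given flowchart needs. We also show that expressibility is decidable for every finite set of deterministic regular control operators. Our method uses a compositionality property like that of the *cool* stateful SOS format of Goncharov et al.: once the flowchart is made part of the store, equivalence to it becomes a property of a finite and compositional termination semantics.

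## 1 Introduction

A basic measure of a set of control structures is its *expressiveness*: which flowcharts can be rewritten into equivalent programs built from these structures? Böhm and Jacopini [4] showed that sequencing, conditionals and while loops suffice for all flowcharts if auxiliary variables may be introduced. Without such variables they do not [2, 12, 14, 15].

The propositional form of the question is studied in *Guarded Kleene Algebra with Tests* (GKAT) [17]. There, flowcharts are deterministic automata that read truth assignments to the primitive tests, called *atoms*, and emit uninterpreted actions. Table 1 shows two of them. Each is a single loop with two exit points, yet only the first is equivalent to a while program. A characterization of the automata that have an equivalent while program, the *solvable* ones, has been missing. Ten Cate and Kappé [6, Section 1] name this as an obstacle to understanding GKAT, and Kappé's survey [9, Section 3.2] presents it as open.

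| Flowchart | State | on $\alpha$ | on $\beta$ | on $\gamma$ | While program? |
|---|---|---|---|---|---|
| $A_1$ | $q_0$ | do $p$, go to $q_1$ | accept | reject | yes |
| | $q_1$ | do $p'$, go to $q_0$ | reject | accept | |
| $A_2$ | $q_0$ | do $p$, go to $q_1$ | accept | reject | no |
| | $q_1$ | accept | do $p'$, go to $q_0$ | reject | |

*Table 1: Two loops with two exit points. The second is essentially that of [16].*

We phrase our approach in terms taken from the theory of rule formats. Goncharov, Milius, Schröder, Tsampas and Urbat [7] call a stateful SOS specification *cool* if, roughly, an operator that starts a subprogram runs it to termination and then continues in a way that depends only on the final state. They prove that for cool specifications the *termination semantics*, which records only initial and final states, is compositional. Equivalence to a flowchart concerns entire executions, so termination semantics appears too coarse for our purpose. However, we can put the flowchart into the store, as a monitor that every action advances and no test can read. Equivalence then becomes a statement about initial and final stores, of which there are finitely many.

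This gives our first result: for every finite set of control operators, expressibility of a flowchart is decidable (Theorem 4.6).

For while programs, we can say more. The code that follows a subprogram sees only the current atom, so for each atom it can resume the flowchart in at most one way. We turn this restriction into an inductive notion of *structured* set of states. Our main result is that a minimal flowchart is equivalent to a while program if and only if its state set is structured (Theorem 5.5). We deduce that the problem is PSPACE-complete, and solvable in polynomial time when the primitive tests are fixed (Theorem 5.6). The characterization extends to programs with an auxiliary variable of any given finite range. In particular, $\lfloor\log_2 n\rfloor$ Boolean variables suffice for all flowcharts with $n$ states, and fewer do not (Theorem 5.8).

**Related Work.** Kosaraju [12] and Kasai [11] give criteria for translating flowcharts into while programs under more restrictive notions of translation, which do not form new guards from the primitive tests. Our setting is that of Kozen and Tseng [14], who exhibit an unsolvable automaton. Smolka et al. [17] show that *well-nested* automata are solvable. Schmid et al. [16] show that this condition is not necessary, and describe the set of all GKAT behaviours by a *nesting coequation*. That description is an inductive definition of a set of infinite trees, and comes with no test for a given automaton. To our knowledge, even decidability has been open. For the skip-free fragment of GKAT, Kappé, Schmid and Silva [10] make use of the loop elimination theory of Grabmayer and Fokkink [8]. Ten Cate and Kappé [6] introduce regular control flow operations and prove that no finite set of them expresses all flowcharts. Theorem 4.6 decides which flowcharts a given set does express.

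Definability is known to be decidable for one-unambiguous regular expressions [5] and for regular expressions modulo bisimilarity [3]. Neither formalism has guards that can inspect the same atom repeatedly. Among our tools, the relational reading of programs is standard in Kleene algebra with tests [13], and generating a finite algebra by saturation is a standard technique of automata theory. Our auxiliary variable is an indicator variable in the sense of CF-GKAT [19, 20]. A comparable complexity result for a decomposition of directed graphs is the PSPACE-completeness of DAG-width [1].

## 2 Preliminaries

We fix a finite nonempty set $\mathsf{At}$ of *atoms* and a finite set $\mathsf{Act}$ of *actions*. Usually $\mathsf{At}=2^T$ for a set $T$ of primitive tests. The flowcharts in our lower bounds can be brought into this form by adding atoms that every state rejects, which does not affect the proofs.

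**Automata.** An *automaton* is a set $Q$ of states with a map
$$\delta\colon Q\times\mathsf{At}\to\{\checkmark,\bot\}+\mathsf{Act}\times Q .$$
On a given atom, a state accepts ($\checkmark$), rejects ($\bot$), or performs an action and passes to another state. A *flowchart* is a finite automaton with an initial state $q_0$ from which all states are reachable. Unless stated otherwise, algorithms receive $\delta$ as a table.

**Equivalences.** A relation between states is a *bisimulation* if, on each atom, related states both accept, both reject, or perform the same action and pass to related states. We write $\sim$ for bisimilarity. The *languages* $L(q)$ are the least sets such that $\alpha\in L(q)$ if $\delta(q,\alpha)=\checkmark$, and $\alpha p w\in L(q)$ if $\delta(q,\alpha)=(p,q')$ and $w\in L(q')$. We write $q\approx q'$ if $L(q)=L(q')$. Bisimilarity implies language equivalence. Throughout, $\equiv$ stands for either of the two.

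A flowchart is *reduced* if distinct states are inequivalent and, when $\equiv$ is $\approx$, no transition enters a state with empty language. An equivalent reduced flowchart is computable in polynomial time. For $\approx$, first replace the transitions just mentioned by rejection. Then merge bisimilar states and discard unreachable ones.

## 3 Control Operators

We fix $m\ge1$ and put $M=\{1,\dots,m\}$. Programs may use a *flag* $\mathtt x$ with values in $M$, which actions neither read nor change. The case $m=1$ is that of no auxiliary variables, and $m=2^k$ amounts to $k$ Boolean variables. A *test* is a subset $b\subseteq\mathsf{At}\times M$.

The following is the automaton form of the deterministic regular control flow operations of [6].

**Definition 3.1.** A *control operator* $F$ with $k$ tests and $d$ arguments is a flowchart $(C,\tau,c_0)$ over the atoms $\{0,1\}^k$ and the actions $\{1,\dots,d\}$. *Terms* are given by
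$$e::=\mathtt{assert}\ b\ \mid\ \mathtt x:=j\ \mid\ p\ \mid\ e;e\ \mid\ F_c[b_1,\dots,b_k](e_1,\dots,e_d),$$
where $j\in M$, $p\in\mathsf{Act}$ and $c\in C$. For a set $\mathcal O$ of control operators, an *$\mathcal O$-program* is a term in which all operators belong to $\mathcal O$ and occur with $c=c_0$. We write $\mathtt{skip}$ and $\mathtt{fail}$ for the assertions of the full and the empty test.

The judgement $\alpha,i,e\Rightarrow\rho$ describes what $e$ does on atom $\alpha$ with flag value $i$. Here $\rho$ is either a final flag value $j$, or a triple $(p,j,e')$ of an action, a flag value and a remaining term. Write $h_c=F_c[\vec b](\vec e)$, and let $\vec b(\alpha,i)\in\{0,1\}^k$ be the vector of truth values of the tests. The judgement is defined inductively by these rules:

$$
\frac{(\alpha,i)\in b}{\alpha,i,\mathtt{assert}\ b\Rightarrow i}
\qquad
\frac{}{\alpha,i,\mathtt x:=j\Rightarrow j}
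\qquad
\frac{}{\alpha,i,p\Rightarrow(p,i,\mathtt{skip})}
$$

$$
\frac{\alpha,i,e\Rightarrow(p,j,e')}{\alpha,i,(e;f)\Rightarrow(p,j,(e';f))}
\qquad
\frac{\alpha,i,e\Rightarrow j\qquad\alpha,j,f\Rightarrow\rho}{\alpha,i,(e;f)\Rightarrow\rho}
$$

$$
\frac{\tau(c,\vec b(\alpha,i))=\checkmark}{\alpha,i,h_c\Rightarrow i}
\qquad
\frac{\tau(c,\vec b(\alpha,i))=(l,c')\qquad\alpha,i,(e_l;h_{c'})\Rightarrow\rho}{\alpha,i,h_c\Rightarrow\rho}
$$

By induction on derivations, there is at most one $\rho$ for given $\alpha,i,e$. We say that $e$ *stops* at $(\alpha,i)$ if $\rho$ is a flag value, *acts* if $\rho$ is a triple, and *fails* if there is no $\rho$. Failure includes looping forever without an action.

The pairs $(i,e)$ form an automaton in which stopping is acceptance, failure is rejection, and $(p,j,e')$ is a $p$-transition to $(j,e')$. A program $e$ is *equivalent* to a state $q$ if $(1,e)\equiv q$, and to a flowchart if it is equivalent to its initial state.

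**Example 3.2.** The operator $\mathtt{while}$ has one state $c$, with $\tau(c,1)=(1,c)$ and $\tau(c,0)=\checkmark$. The operator $\mathtt{if}$ has $\tau(c_0,1)=(1,c_1)$ and $\tau(c_0,0)=(2,c_1)$, and $c_1$ always accepts. *While programs* are the $\{\mathtt{if},\mathtt{while}\}$-programs. For $m=1$ assignments are the same as $\mathtt{skip}$, and we obtain the GKAT expressions with their usual semantics [16], up to bisimilarity.

**Remark 3.3.** The rules follow the cool pattern of [7, Section 5.2]: a running subterm sits to the left of a semicolon, is left to run, and is discarded when it terminates. They are not literally in that format, since our actions are uninterpreted and steps without an action are absorbed into derivations. We therefore prove the compositionality result that we need.

## 4 Monitored Semantics and Decidability

In this section we fix a reduced flowchart $A=(Q,\delta,q_0)$.

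### 4.1 The Flowchart as Part of the Store

We treat $\bot$ as an additional state that rejects every atom. For $q\in Q\cup\{\bot\}$, the pair $q@\alpha=(\alpha,\delta(q,\alpha))$ is called a *position*. Different states can give the same position. A *store* $(\alpha,o,i)$ consists of a position $(\alpha,o)$ and a flag value $i$. It *satisfies* a test $b$ if $(\alpha,i)\in b$. Thus the component $o$, which says what the flowchart does next, is hidden from programs. Let $S$ be the set of stores, and $\mathsf{Acc}$ the set of stores with $o=\checkmark$.

**Definition 4.1.** A *run* of a term $e$ from a store $(\alpha,o,i)$ proceeds as follows.

1. If $\alpha,i,e\Rightarrow j$, it ends with result $(\alpha,o,j)$.
2. If $\alpha,i,e\Rightarrow(p,j,e')$ and $o=(p,q)$, it continues as a run of $e'$ from $(q@\beta,j)$, for any atom $\beta$.
3. If $\alpha,i,e\Rightarrow(p,j,e')$, $o=\bot$, and $\equiv$ is $\approx$, it continues as a run of $e'$ from $(\bot@\beta,j)$, for any atom $\beta$.
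4. If $e$ fails at $(\alpha,i)$ and $o=\bot$, it ends without a result.
5. In all other cases it ends with result $\mathsf{err}$.

**Definition 4.2.** The *termination semantics* $[\![e]\!]\colon S\to\mathcal P(S+\{\mathsf{err}\})$ sends $s$ to the set of results of the finite runs of $e$ from $s$. The *summary* of $e$ consists of $[\![e]\!]$ and the partial map $\mathsf{stop}_e$ with $\mathsf{stop}_e(\alpha,i)=j$ iff $\alpha,i,e\Rightarrow j$.

Any disagreement with the flowchart shows up after finitely many steps, so this semantics detects equivalence.

**Proposition 4.3.** *For $q\in Q$, we have $(i,e)\equiv q$ iff $[\![e]\!](q@\alpha,i)\subseteq\mathsf{Acc}$ for all atoms $\alpha$.*

### 4.2 Compositionality

For maps $g,h\colon S\to\mathcal P(S+\{\mathsf{err}\})$ put
$$(g\diamond h)(s)=\big(g(s)\cap\{\mathsf{err}\}\big)\cup\bigcup_{s'\in g(s)\cap S}h(s').$$
This operation is associative and monotone.

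**Theorem 4.4.** *We have $[\![e;f]\!]=[\![e]\!]\diamond[\![f]\!]$. The summaries of $e;f$ and of $F_c[\vec b](\vec e)$ depend on the immediate subterms only through their summaries, and are computable from these in polynomial time.*

*Proof sketch.* The maps $[\![F_c[\vec b](\vec e)]\!]$ form the least solution of a finite system of equations over the summaries of $\vec e$. As in the congruence proof for cool specifications [7], the outer induction is on the length of a terminating run. ∎

**Corollary 4.5.** *Let $w=\mathtt{while}\ b\ \mathtt{do}\ e$.*

1. *$[\![\mathtt{if}\ b\ \mathtt{then}\ e\ \mathtt{else}\ f]\!](s)$ equals $[\![e]\!](s)$ if $s$ satisfies $b$, and $[\![f]\!](s)$ otherwise.*
2. *If $s$ satisfies $b$, then $[\![w]\!](s)=[\![e;w]\!](s)$.*
3. *Let $U\subseteq S$. Suppose that at each $s\in U$ satisfying $b$, the term $e$ acts and $[\![e]\!](s)\subseteq U$. Then for all $s\in U$, every element of $[\![w]\!](s)$ is a store in $U$ that does not satisfy $b$.*

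### 4.3 Expressibility is Decidable

**Theorem 4.6.** *Given a flowchart, a finite set $\mathcal O$ of control operators, and $m$, it is decidable in exponential time whether the flowchart is equivalent to an $\mathcal O$-program. Here $m$ and the arities are written in unary.*

*Proof.* Reduce the flowchart. A summary has polynomial size, so there are at most exponentially many. Start with the summaries of assertions, assignments and actions. Close this set under sequencing and under the operators of $\mathcal O$, with all choices of tests, using Theorem 4.4. There are at most exponentially many rounds, each examining exponentially many tuples. The result is exactly the set of summaries of $\mathcal O$-programs. Finally, check whether one of them satisfies the condition of Proposition 4.3 for $q=q_0$ and $i=1$. ∎

## 5 Structuring Flowcharts

For while programs, we now replace the search through summaries by a condition on the flowchart itself.

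### 5.1 Structured Sets of States

**Notation 5.1.** A *move* is a position $(\alpha,o)$ with $o\ne\bot$. It is *accepting* if $o=\checkmark$, and has *target* $q$ if $o=(p,q)$. Let $\mathsf{Fin}$ be the set of accepting moves. For $P\subseteq Q$, let $\mathsf{Mov}(P)$ be the set of moves $q@\alpha$ with $q\in P$, and let $\mathsf{In}(P)$ be the set of all moves with target in $P$. Put
$$\mathsf{Exit}(P)=\mathsf{Mov}(P)\setminus\mathsf{In}(P).$$

**Definition 5.2.** A set $K$ of moves is *$m$-thin* if it contains at most $m$ moves with any given atom. A finite sequence $P_1,\dots,P_r$ of subsets of $Q$ is a *$K$-sequence* if
$$\mathsf{Exit}(P_l)\subseteq K\cup\mathsf{In}(P_1\cup\dots\cup P_{l-1})\qquad(l=1,\dots,r).$$
The *$m$-structured* sets form the least family such that

1. every singleton is $m$-structured;
2. if $K$ is $m$-thin, the union of a nonempty $K$-sequence of $m$-structured sets is $m$-structured.

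We omit $m$ when it is understood. The members of a sequence may overlap. Intuitively, they are the inner loops of a loop body, and each may hand control to an earlier one. The set $K$ lists the moves with which the body may finish. Thinness lets the enclosing loop tell these moves apart.

**Lemma 5.3.**

1. *If $P$ is the union of a $K$-sequence, then $\mathsf{Exit}(P)\subseteq K$. Hence $\mathsf{Exit}(P)$ is thin for every structured $P$.*
2. *Every structured $P$ with $|P|\ge2$ has a* decomposition: *it is the union of a $K$-sequence of structured proper subsets, with $K\subseteq\mathsf{Mov}(P)$ thin, in which each member contains a state that lies in no earlier member.*

*Proof.* (1) A move in $\mathsf{Exit}(P)$ belongs to some $\mathsf{Mov}(P_l)$ and has no target in $P$, so it lies in $K$. For singletons, note that $\mathsf{Mov}(\{q\})$ is $1$-thin.

(2) In a derivation of least height for $P$, all members of the last sequence are proper subsets. Delete the members that add no state, and intersect $K$ with $\mathsf{Mov}(P)$. ∎

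**Example 5.4.** Let $m=1$ and consider Table 1. In $A_1$, the sequence $\{q_0\},\{q_1\}$ is a $K$-sequence for the thin set $K=\{(\alpha,(p,q_1)),(\beta,\checkmark),(\gamma,\checkmark)\}$. A corresponding program is
$$\mathtt{assert}\ \alpha\vee\beta;\ \mathtt{while}\ \alpha\ \mathtt{do}\ \big(p;\ \mathtt{if}\ \alpha\ \mathtt{then}\ (p';\mathtt{assert}\ \alpha\vee\beta)\ \mathtt{else}\ \mathtt{assert}\ \gamma\big).$$
In $A_2$, the set $K$ of a decomposition would contain $(\alpha,\checkmark)$ and $(\beta,\checkmark)$. It would also contain the non-accepting move of whichever singleton comes first, and this move has atom $\alpha$ or $\beta$. So the state set of $A_2$ is not structured.

**Theorem 5.5.** *For a reduced flowchart with state set $Q$, the following are equivalent:*

1. *The flowchart is equivalent to a while program with an $m$-valued flag.*
2. *The set $Q$ is $m$-structured.*
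3. *Every state is bisimilar to a while program with an $m$-valued flag whose loops are nested at most $|Q|$ deep.*

*Proof sketch.* For (2)⇒(3), each decomposition becomes one loop, and the flag numbers the moves of $K$ that share an atom. For (1)⇒(2), associate to every continuation $\kappa$ the set $K_\kappa$ of moves from which it correctly completes the flowchart. This set is thin, because $\kappa$ sees only the atom and the flag. An induction on $e$ then shows that the states visited by $e$ in front of $\kappa$ are covered by a $K_\kappa$-sequence of structured sets. ∎

For $m=1$ this is the desired characterization: a flowchart is solvable in GKAT iff the state set of its reduction is $1$-structured.

### 5.2 Complexity

**Theorem 5.6.** *Consider the problem whether a flowchart with $n$ states is equivalent to a while program with an $m$-valued flag. For both $\sim$ and $\approx$:*

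1. *It is in PSPACE, even if $\mathsf{At}=2^T$ and transitions are given by Boolean formulas over $T$.*
2. *It is decidable in time $(n+1)^{O(m|\mathsf{At}|)}$ times a polynomial in the input size. In particular, it is in P for fixed $m$ and $\mathsf{At}$.*
3. *It is PSPACE-hard, even for $m=1$, a single action, and transitions given as a table.*

*Proof sketch.* Decompositions can be searched recursively to depth $n$, which gives (1). For (2), it suffices to compute one structured set for each thin set $K$. For (3), we encode a quantified Boolean formula by cycles arranged in levels. Cutting a cycle on the level of a variable fixes the value of that variable for all inner loops. The cycle of a clause can be cut only at a true literal. ∎

**Remark 5.7.** Unless NP = PSPACE, solvable automata cannot be characterized by polynomial-size certificates checkable in polynomial time. Under the same assumption, overlaps cannot be forbidden in Definition 5.2, since a recursive partition of $Q$ would be such a certificate.

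### 5.3 Counting Flag Values

Theorems 5.5 and 5.6 compute the least flag range that a given flowchart needs. They also lead to the exact worst case when the atoms and actions are unrestricted.

**Theorem 5.8.** *Every flowchart with at most $2m-1$ states is bisimilar to a while program with an $m$-valued flag. For every $n\ge2m$, some flowchart with $n$ states is not even language equivalent to such a program.*

Taking $m=2^k$, we see that $k$ Boolean variables suffice for all flowcharts with $n$ states iff $k\ge\lfloor\log_2n\rfloor$.

## 6 Conclusions and Future Work

We have characterized the flowcharts that are while programs, with or without a bounded auxiliary variable, and shown that recognizing them is PSPACE-complete. For arbitrary finite sets of control operators, expressibility is decidable in exponential time. Both results rest on a termination semantics whose store contains the flowchart.

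We do not know whether the exponential bound for arbitrary operators is optimal, or whether the problem for while programs is fixed-parameter tractable in the number of atoms. Cool specifications also allow recursively defined operators, which need not be regular. Extending Theorem 4.6 to them would require computing their action on summaries.

## A Appendix: Omitted Proofs

### Proof of Proposition 4.3

Define the *reached* pairs inductively. The pair $((i,e),q)$ is reached. If $((j,f),q')$ is reached and $\beta,j,f\Rightarrow(p,j',f')$, then

- $((j',f'),q'')$ is reached if $\delta(q',\beta)=(p,q'')$;
- $((j',f'),\bot)$ is reached if $\delta(q',\beta)=\bot$ and $\equiv$ is $\approx$.

The runs of $e$ from the stores $(q@\alpha,i)$ visit exactly the terms $f$ with stores $(q'@\beta,j)$, where $((j,f),q')$ is reached and $\beta$ is arbitrary. By Definition 4.1, all results lie in $\mathsf{Acc}$ iff the following hold for every reached pair and every $\beta$:

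- (a) $f$ stops at $(\beta,j)$ iff $\delta(q',\beta)=\checkmark$;
- (b) if $\delta(q',\beta)=(p,q'')$, then $f$ acts at $(\beta,j)$ with action $p$;
- (c) if $\delta(q',\beta)=\bot$ and $\equiv$ is $\sim$, then $f$ fails at $(\beta,j)$.

For $\sim$, these conditions say that the reached pairs form a bisimulation. Conversely, if $(i,e)\sim q$, then by induction all reached pairs are bisimilar, and (a)–(c) follow.

For $\approx$, conditions (a) and (b) imply, by induction on the length of a word $w$, that the two components of every reached pair agree on whether $w$ is in their language. Conversely, suppose that the components of a reached pair have the same language. Then (a) holds, and (b) holds because $L(q'')\neq\emptyset$ in a reduced flowchart. The pairs reached from it in one step again have components with equal languages. Induction completes the proof. ∎

### Proof of Theorem 4.4

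**Sequencing.** If $e$ fails at $(\alpha,i)$, so does $e;f$. If $e$ acts and leaves $e'$, then $e;f$ performs the same action, with the same new flag value, and leaves $e';f$. If $e$ stops with value $j$, then $e;f$ behaves at $(\alpha,i)$ exactly as $f$ does at $(\alpha,j)$. So a run of $e;f$ is a run of $e$, followed by a run of $f$ if the first run ends in a store. This proves $[\![e;f]\!]=[\![e]\!]\diamond[\![f]\!]$. Moreover, $\mathsf{stop}_{e;f}(\alpha,i)=\mathsf{stop}_f(\alpha,\mathsf{stop}_e(\alpha,i))$.

**Operators.** Let $h_c=F_c[\vec b](\vec e)$. For each atom $\alpha$, define a partial map on $C\times M$ by
$$(c,i)\mapsto(c',j)\quad\text{if}\quad\tau(c,\vec b(\alpha,i))=(l,c')\ \text{ and }\ \mathsf{stop}_{e_l}(\alpha,i)=j.$$
In this situation $h_c$ behaves at $(\alpha,i)$ as $h_{c'}$ does at $(\alpha,j)$, and every derivation for the former properly contains one for the latter.

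The *rank* of $(c,\alpha,i)$ is the number of times that the map can be iterated from $(c,i)$. If the rank is infinite, $h_c$ fails at $(\alpha,i)$. The term $h_c$ stops there with value $j$ iff the iteration ends in a pair $(c',j)$ with $\tau(c',\vec b(\alpha,j))=\checkmark$. Hence the ranks and $\mathsf{stop}_{h_c}$ are computable from the maps $\mathsf{stop}_{e_l}$.

For $s=(\alpha,o,i)$ and $t=\tau(c,\vec b(\alpha,i))$, consider the equations
$$
X_c(s)=\begin{cases}
\{s\}&\text{if }t=\checkmark,\\
[\![\mathtt{fail}]\!](s)&\text{if }t=\bot\text{ or }(c,\alpha,i)\text{ has infinite rank},\\
([\![e_l]\!]\diamond X_{c'})(s)&\text{if }t=(l,c')\text{ and }(c,\alpha,i)\text{ has finite rank}.
\end{cases}\tag{A.1}
$$
When $t=(l,c')$, the terms $h_c$ and $e_l;h_{c'}$ behave identically at $(\alpha,i)$. So the maps $[\![h_c]\!]$ solve (A.1).

Let $X$ be any solution, and let $z\in[\![h_c]\!](s)$ be the result of a run with $N$ actions. We show $z\in X_c(s)$. This is immediate in the first two cases of (A.1). In the third we use an outer induction on $N$ and an inner induction on the rank.

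The run is a run of $e_l;h_{c'}$. If it ends with $\mathsf{err}$ inside $e_l$, we are done. Otherwise it consists of a run of $e_l$ with some result $s'\in S$, followed by a run of $h_{c'}$ from $s'$ with result $z$. If the first part contains an action, the second has fewer than $N$. If not, then $e_l$ stops at $(\alpha,i)$, and the rank decreases. In both cases $z\in X_{c'}(s')\subseteq X_c(s)$.

Thus $([\![h_c]\!])_c$ is the least solution of (A.1). It is reached by iteration from the empty maps in at most $|C|\,|S|\,(|S|+1)$ rounds. ∎

### Proof of Corollary 4.5

Item 1 follows from (A.1), since $X_{c_1}(s)=\{s\}$ for the conditional. Item 2 holds because $w$ and $e;w$ behave identically wherever $b$ is satisfied. For item 3, the rank is $0$ at every store of $U$. On $U$, the equations therefore read $X(s)=([\![e]\!]\diamond X)(s)$ if $s$ satisfies $b$, and $X(s)=\{s\}$ otherwise. The claimed property holds for the empty map and is preserved by each round of the iteration. ∎

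### Proof of Theorem 5.5

The implication (3)⇒(1) is trivial.

**(2)⇒(3).** We use the runs of Definition 4.1 for $\sim$. For each thin $K$, choose a map $\nu_K\colon K\to M$ that is injective on moves with the same atom, and put
$$\widehat K=\{(v,\nu_K(v))\mid v\in K\}\subseteq S.$$
Distinct stores in $\widehat K$ differ in their atom or their flag value. By Corollary 4.5(1), nested conditionals can therefore select a separate program for each of them.

For a move $v$ and a state $q$, write

- $v\rightsquigarrow K$ if some while program $e$ satisfies $[\![e]\!](v,i)\subseteq\widehat K$ for all $i$;
- $q\rightsquigarrow K$ if some while program $e$ satisfies $[\![e]\!](q@\alpha,i)\subseteq\widehat K$ for all $\alpha$ and $i$.

The following rules hold for thin sets $K$ and $K'$.

(a) *If $v\in K$, then $v\rightsquigarrow K$.* Use $\mathtt x:=\nu_K(v)$.

(b) *If $v\rightsquigarrow K$ for all $v\in\mathsf{Mov}(\{q\})$, then $q\rightsquigarrow K$.* Branch on the atom. On atoms that $q$ rejects, use $\mathtt{fail}$, which has no result there.

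(c) *If $v=(\alpha,(p,q))$ and $q\rightsquigarrow K$ via $e$, then $v\rightsquigarrow K$ via $p;e$.* Indeed, $[\![p]\!](v,i)=\{(q@\beta,i)\mid\beta\in\mathsf{At}\}$.

(d) *If $q\rightsquigarrow K'$, and $v\rightsquigarrow K$ for all $v\in K'$, then $q\rightsquigarrow K$.* Follow the first program by a case distinction over $\widehat{K'}$.

(e) *Let $B\subseteq K$ be such that every $v\in B$ has a target $q_v$ with $q_v\rightsquigarrow K$. Then $q\rightsquigarrow K$ implies $q\rightsquigarrow K\setminus B$.*

To prove (e), let $b=\{(\alpha,\nu_K(v))\mid v=(\alpha,o)\in B\}$. A store in $\widehat K$ satisfies $b$ iff its move lies in $B$. Let $g$ select, at the store $(v,\nu_K(v))$ with $v\in B$, the program for $v\rightsquigarrow K$ given by (c). At these stores $g$ acts and has all its results in $\widehat K$. By Corollary 4.5(3), the loop $\mathtt{while}\ b\ \mathtt{do}\ g$ takes $\widehat K$ into $\{(v,\nu_K(v))\mid v\in K\setminus B\}$. Append this loop to the program for $q\rightsquigarrow K$, and then change the flag from $\nu_K(v)$ to $\nu_{K\setminus B}(v)$ by a case distinction.

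We now show by induction on $|P|$ that $q\rightsquigarrow\mathsf{Exit}(P)$ for every structured $P$ and every $q\in P$, with loop depth at most $|P|$. First we find a thin $K$ with $\mathsf{Exit}(P)\subseteq K\subseteq\mathsf{Mov}(P)$ such that $q\rightsquigarrow K$ for all $q\in P$, with loop depth less than $|P|$.

If $P$ is a singleton, take $K=\mathsf{Mov}(P)$ and apply (a) and (b). Otherwise take a decomposition $P_1,\dots,P_r$ with thin set $K$, and proceed by induction on $l$. For $q\in P_l$, the outer induction hypothesis gives $q\rightsquigarrow\mathsf{Exit}(P_l)$. Every $v\in\mathsf{Exit}(P_l)$ lies in $K$ or has its target in an earlier member, so $v\rightsquigarrow K$ by (a) or (c). Hence $q\rightsquigarrow K$ by (d). Rules (a)–(d) add no loops, so the depth is less than $|P|$.

Now apply (e) with $B=K\cap\mathsf{In}(P)$. This adds one level of loops, and $K\setminus B=\mathsf{Exit}(P)$, which completes the induction.

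Finally, $\mathsf{Exit}(Q)=\mathsf{Fin}$ and $\widehat{\mathsf{Fin}}\subseteq\mathsf{Acc}$. So Proposition 4.3 yields (3).

**(1)⇒(2).** For a set $K$ of moves, let $\mathsf{cl}(K)$ be the union of all $K$-sequences of structured sets. A concatenation of $K$-sequences is a $K$-sequence, so $\mathsf{cl}(K)$ is itself the union of one such sequence. This has three consequences.

- (i) $\mathsf{Exit}(\mathsf{cl}(K))\subseteq K$. If $K$ is thin, then $\mathsf{cl}(K)$ is empty or structured.
- (ii) If $P$ is structured and $\mathsf{Exit}(P)\subseteq K\cup\mathsf{In}(\mathsf{cl}(K))$, then $P\subseteq\mathsf{cl}(K)$.
- (iii) If $K'\subseteq K\cup\mathsf{In}(\mathsf{cl}(K))$, then $\mathsf{cl}(K')\subseteq\mathsf{cl}(K)$.

Here (i) uses Lemma 5.3(1). For (ii), append $P$ to the sequence. For (iii), apply (ii) to the members of a $K'$-sequence in turn.

For a term $\kappa$, put
$$G(\kappa)=\{s\in S\mid[\![\kappa]\!](s)\subseteq\mathsf{Acc}\},\qquad K_\kappa=\{v\text{ a move}\mid(v,i)\in G(\kappa)\text{ for some }i\}.$$
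By Theorem 4.4,
$$s\in G(e;\kappa)\quad\text{iff}\quad[\![e]\!](s)\subseteq G(\kappa),\tag{A.2}$$
and $G((e_1;e_2);\kappa)=G(e_1;(e_2;\kappa))$.

*Claim 1. The set $K_\kappa$ is thin.*

Let $(\alpha,o,i)\in G(\kappa)$ with $o\ne\bot$. It suffices to show that $\kappa$, $\alpha$ and $i$ determine $o$. The term $\kappa$ does not fail at $(\alpha,i)$, since that would give $\mathsf{err}$. If it stops, its result lies in $\mathsf{Acc}$, so $o=\checkmark$. If $\alpha,i,\kappa\Rightarrow(p,j,\kappa')$, then $o=(p,q)$ for some $q$, and $[\![\kappa']\!](q@\beta,j)\subseteq\mathsf{Acc}$ for all $\beta$. By Proposition 4.3, $q\equiv(j,\kappa')$. This determines $q$, because the flowchart is reduced.

*Claim 2. Let $e$ be a while program, $\kappa$ a term, and $v=(\alpha,o)$ a move with $(v,i)\in G(e;\kappa)$. If $e$ stops at $(\alpha,i)$, then $v\in K_\kappa$. Otherwise $v\in\mathsf{In}(\mathsf{cl}(K_\kappa))$.*

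If $e$ stops with value $j$, then $(v,j)\in G(\kappa)$ by (A.2), which proves the first assertion. If $e$ does not stop, it must act, since failure would give $\mathsf{err}$. We treat this case by induction on $e$, simultaneously for all $\kappa$, $v$ and $i$. Note that the claim for $e$, together with (iii), implies
$$\mathsf{cl}(K_{e;\kappa})\subseteq\mathsf{cl}(K_\kappa).\tag{A.3}$$

- Assertions and assignments never act.

- Let $e=p$. Then $o=(p,q)$ for some $q$, and $(q@\beta,i)\in G(\kappa)$ for all $\beta$ by (A.2). Thus $\mathsf{Mov}(\{q\})\subseteq K_\kappa$, and $q\in\mathsf{cl}(K_\kappa)$ by (ii).

- If $e$ is a conditional, the selected branch acts. Apply Corollary 4.5(1) and the induction hypothesis for that branch.

- Let $e=e_1;e_2$. If $e_1$ acts at $(\alpha,i)$, the hypothesis for $e_1$ gives $v\in\mathsf{In}(\mathsf{cl}(K_{e_2;\kappa}))$, and we conclude by (A.3) for $e_2$. Otherwise $e_1$ stops with some value $j$. Then $(v,j)\in G(e_2;\kappa)$ and $e_2$ acts at $(\alpha,j)$, so the hypothesis for $e_2$ applies.

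- Let $e=\mathtt{while}\ b\ \mathtt{do}\ e_1$. Put $h=e;\kappa$ and $P=\mathsf{cl}(K_h)$. Consider any move $u$, with atom $\beta$, and any $j$ with $(u,j)\in G(h)$.

  If $e$ stops at $(\beta,j)$, then $u\in K_\kappa$. Otherwise $e$ acts there. In that case there are flag values $j=j_0,\dots,j_r$ with all $(\beta,j_t)\in b$, such that $e_1$ stops at $(\beta,j_t)$ with value $j_{t+1}$ for $t<r$, and acts at $(\beta,j_r)$. By Corollary 4.5(2),
  $$[\![e]\!](u,j)=[\![e]\!](u,j_r)=[\![e_1;e]\!](u,j_r).$$
  So $(u,j_r)\in G(e_1;h)$. The hypothesis for $e_1$, with continuation $h$, gives $u\in\mathsf{In}(P)$.

  We have shown that $K_h\subseteq K_\kappa\cup\mathsf{In}(P)$. Taking $(u,j)=(v,i)$, we have also shown that $v\in\mathsf{In}(P)$. So $P$ is nonempty, and it is structured by Claim 1 and (i). Moreover,
  $$\mathsf{Exit}(P)\subseteq K_h\setminus\mathsf{In}(P)\subseteq K_\kappa .$$
  By (ii), $P\subseteq\mathsf{cl}(K_\kappa)$, and hence $v\in\mathsf{In}(\mathsf{cl}(K_\kappa))$.

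This proves Claim 2.

Now let $e$ be a while program equivalent to $q_0$. Proposition 4.3 gives $\mathsf{Mov}(\{q_0\})\subseteq K_e=K_{e;\mathtt{skip}}$. Also $K_{\mathtt{skip}}=\mathsf{Fin}$. By (ii) and (A.3), $q_0\in\mathsf{cl}(\mathsf{Fin})$. By (i), the set $\mathsf{cl}(\mathsf{Fin})$ is structured and no transition leaves it. All states are reachable from $q_0$, so it equals $Q$. ∎

### Proof of Theorem 5.6

By Theorem 5.5, the task is to reduce the flowchart and test whether $Q$ is structured.

**(1)** Reduction consists of fixed point computations on sets of states and of pairs of states. These need only polynomial space if the atoms are enumerated one at a time.

To test a set $P$ with $|P|\ge2$, enumerate all sequences of at most $|P|$ nonempty proper subsets with union $P$. This suffices by Lemma 5.3(2). For each sequence, the least possible $K$ is
$$\bigcup_l\big(\mathsf{Exit}(P_l)\setminus\mathsf{In}(P_1\cup\dots\cup P_{l-1})\big).$$
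Check its thinness atom by atom, and test the members recursively. The recursion has depth at most $n$, and each call stores $O(n^2)$ bits.

**(2)** Each atom occurs in at most $n$ moves, so there are at most $(n+1)^{m|\mathsf{At}|}$ thin sets. For each thin $K$, maintain a set $R_K$, initially empty. Repeat the following step as long as it can enlarge some $R_K$: choose a set $P$ that is a singleton or a nonempty $R_{K'}$, with $\mathsf{Exit}(P)\subseteq K\cup\mathsf{In}(R_K)$, and add its states to $R_K$. Each $R_K$ grows at most $n$ times, which gives the time bound.

At all times $R_K$ is the union of a $K$-sequence of structured sets. So it is empty or structured, and $\mathsf{Exit}(R_K)\subseteq K$. We claim that at the end, for every structured $P$ and thin $K$,
$$\mathsf{Exit}(P)\subseteq K\cup\mathsf{In}(R_K)\quad\text{implies}\quad P\subseteq R_K .$$
We use induction on $|P|$. For singletons the claim holds because the algorithm has halted. Otherwise take a decomposition of $P$ with thin set $K'\subseteq\mathsf{Mov}(P)$. Applying the induction hypothesis to its members in turn gives $P\subseteq R_{K'}$. Therefore
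$$\mathsf{Exit}(R_{K'})\subseteq K'\setminus\mathsf{In}(P)\subseteq\mathsf{Exit}(P)\subseteq K\cup\mathsf{In}(R_K).$$
Since the algorithm has halted, $R_{K'}\subseteq R_K$. This proves the claim. It follows that $Q$ is structured iff $R_{\mathsf{Fin}}=Q$.

**(3)** Let $m=1$. We first pass from automata to graphs.

*Conflict graphs.* A *conflict graph* is a finite directed graph with a symmetric irreflexive *conflict* relation on its vertices, such that no vertex has two conflicting successors. It determines an automaton whose states are the vertices and whose only action is $p$. There are atoms $\alpha_v$ and $\beta_v$ for each vertex $v$, and an atom $\alpha_{\{v,w\}}$ for each conflicting pair. Let $D(w)$ consist of $\alpha_w$ and all atoms $\alpha_{\{v,w\}}$. Put
$$\delta(v,\beta_v)=\checkmark,\qquad\delta(v,\alpha)=(p,w)\quad\text{if }v\to w\text{ and }\alpha\in D(w),$$
and reject in all other cases.

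For $w\ne w'$, the sets $D(w)$ and $D(w')$ meet iff $w$ and $w'$ conflict. Hence $\delta$ is well defined. The atoms $\beta_v$ make all languages nonempty and distinct. So if all vertices are reachable from the initial one, we obtain a flowchart that is reduced for both equivalences. It has two properties.

**(H1)** Let $W$ be a conflict-free set of vertices, and let $P_1,\dots,P_r$ be structured, $r\geq 1$. If every successor of a vertex in $P_l$ lies in $W\cup P_1\cup\dots\cup P_l$, for each $l$, then $\bigcup_lP_l$ is structured.

Indeed, this is a $K$-sequence for the thin set $K=\mathsf{In}(W)\cup\mathsf{Fin}$.

**(H2)** Every structured $P$ with $|P|\ge2$ has a *cut*: a conflict-free set $W$ such that all successors of vertices in $P$ lie in $P\cup W$, and every cycle in $P$ that avoids $W$ lies in a structured proper subset of $P$.

To see this, take a decomposition $P_1,\dots,P_r$ with thin set $K$. Let $W$ be the set of $w$ such that $(\alpha,(p,w))\in K$ for all $\alpha\in D(w)$. It is conflict-free because $K$ is thin. By the definition of a $K$-sequence, every successor of a vertex in $P_l$ lies in $W\cup P_1\cup\dots\cup P_l$. If a cycle in $P$ avoids $W$, the first $P_l$ that meets it therefore contains all of it.

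*The construction.* Let $\Phi=\mathsf Q_1y_1\cdots\mathsf Q_Ny_N.\,\varphi$ be a quantified Boolean formula, with $N\geq1$ and $\varphi$ in conjunctive normal form. Deciding its truth is PSPACE-complete [18]. We may assume that every clause has at least two distinct literals, by splitting shorter clauses on fresh variables. We may also assume that every literal occurs, by adding the clauses $y_j\vee\neg y_j$.

The graph contains disjoint directed cycles, called *rings*, on the levels $0,\dots,N+1$.

- Level $0$ has one ring of two vertices, one of which is initial.
- If $\mathsf Q_j=\exists$, level $j$ has one ring of two vertices, labelled $y_j$ and $\neg y_j$.
- If $\mathsf Q_j=\forall$, level $j$ has two rings of two vertices each. Both vertices of one ring are labelled $y_j$, and both vertices of the other are labelled $\neg y_j$.
- Level $N+1$ has a ring for each clause, with one vertex for each distinct literal of the clause, labelled by that literal.

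In addition there is a *link* $u'$ for each ring vertex $u$ of level at most $N$, and there are vertices $a_\ell$ and $t_\ell$ for each literal $\ell$. The edges outside the rings are:

- $u\to u'\to w$, for ring vertices $u$ of level $j\le N$ and $w$ of level $j+1$;
- $u\to a_\ell$, for $u$ of level $N+1$ with label $\ell$;
- $a_\ell\to t_\ell\to w$, for both ring vertices $w$ of level $0$.

The conflicts are:

- (C1) any two ring vertices of different levels;
- (C2) $u$ and its link $u'$;
- (C3) $u$ and $t_{\neg\ell}$, for $u$ of a level in $\{1,\dots,N\}$ with label $\ell$;
- (C4) $u$ and $a_\ell$, for $u$ of level $N+1$ with label $\ell$.

The two successors of a ring vertex do not conflict, since a link conflicts only with its own ring vertex and the labels on a clause ring are distinct. Every other vertex has a single successor, or has successors that are ring vertices of one level. So this is a conflict graph. It has polynomial size, and all its vertices are reachable. We show that its vertex set $Q$ is structured iff $\Phi$ is true.

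For $1\le j\le N+1$, a *$j$-assignment* $\sigma$ is a set containing exactly one literal for each of $y_1,\dots,y_{j-1}$. We write $\Phi[\sigma]$ for the formula obtained by dropping the first $j-1$ quantifiers and making the literals in $\sigma$ true.

*If $\Phi$ is true, then $Q$ is structured.* Put
$$Z_\sigma=\{a_\ell\mid\ell\text{ a literal}\}\cup\{t_\ell\mid\neg\ell\notin\sigma\}.$$
We prove the following by downward induction on $j$. If $\sigma$ is a $j$-assignment with $\Phi[\sigma]$ true and $R$ is a ring of level $j$, then there is a structured set $P_R$ such that

- $P_R$ contains $R$, the links of $R$, and all rings of higher levels with their links;
- all successors of vertices in $P_R$ lie in $P_R\cup Z_\sigma$.

For $j=N+1$, choose $u\in R$ with a label $\ell\in\sigma$. List $\{a_\ell\}$ and then the singletons of $R$, starting at the predecessor of $u$ and going backwards round the ring to $u$. Apply (H1) with the conflict-free set $W=\{u,t_\ell\}\cup\{a_{\ell'}\mid\ell'\ne\ell\}$. This gives $P_R=R\cup\{a_\ell\}$.

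For $j\le N$, write $R=\{u,w\}$, where $u$ has a label $\ell$ such that $\Phi[\sigma\cup\{\ell\}]$ is true. List the sets that the induction hypothesis provides for $\sigma\cup\{\ell\}$ and the rings of level $j+1$, followed by $\{u'\},\{w'\},\{w\},\{u\}$. Apply (H1) with $W=\{u\}\cup Z_{\sigma\cup\{\ell\}}$, which is conflict-free because it omits $t_{\neg\ell}$. The union is as required, since $Z_{\sigma\cup\{\ell\}}\subseteq Z_\sigma$.

Finally, list all $\{t_\ell\}$, all $\{a_\ell\}$, the sets $P_R$ for the rings of level $1$, the singletons of the links of level $0$, and the singletons of the ring of level $0$. By (H1), with the ring of level $0$ as $W$, their union $Q$ is structured.

*If $Q$ is structured, then $\Phi$ is true.* Call $P$ *tight* for a ring $R$ if it is minimal under inclusion among the structured sets containing $R$. Every structured set containing $R$ has a subset that is tight for $R$. By (H2), a cut $W$ of such a set contains a vertex $u\in R$. We use this in three ways.

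(A) *A structured set that contains a ring $R$ of level $j$ contains all rings of higher levels.* Let $j\le N$. Pass to a subset $P$ that is tight for $R$, with cut $W$ and $u\in R\cap W$. By (C2), $u'\notin W$, so $u'\in P$. By (C1), no ring vertex of level $j+1$ is in $W$, so all of them are in $P$. Repeat the argument on level $j+1$.

(B) *If $P$ is tight for a ring $R$ of a level in $\{1,\dots,N\}$, then $a_{\neg\ell}\notin P$ for some label $\ell$ on $R$.* Let $W$ be a cut, and let $u\in R\cap W$ have label $\ell$. Suppose that $a_{\neg\ell}\in P$. By (C3), $t_{\neg\ell}\notin W$, so $t_{\neg\ell}\in P$. By (C1), the ring of level $0$ avoids $W$, so it lies in $P$. By (H2), it lies in a structured proper subset of $P$. That subset contains $R$ by (A), contradicting tightness.

(C) *A structured set that contains a clause ring $R$ contains $a_\ell$ for some literal $\ell$ of that clause.* Pass to a subset $P$ that is tight for $R$, with cut $W$, and let $u\in R\cap W$ have label $\ell$. By (C4), $a_\ell\notin W$, so $a_\ell\in P$.

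We now prove the following by downward induction on $j$. If $\sigma$ is a $j$-assignment, and some structured set $P$ contains all rings of level $j$ but no $a_{\neg\ell}$ with $\ell\in\sigma$, then $\Phi[\sigma]$ is true.

For $j=N+1$, by (C) every clause has a literal $\ell$ with $a_\ell\in P$. Then $\neg\ell\notin\sigma$, so $\ell\in\sigma$.

For $j\le N$, let $R$ be any ring of level $j$, and let $P'\subseteq P$ be tight for $R$. By (A), $P'$ contains all rings of level $j+1$. By (B), it omits $a_{\neg\ell}$ for some label $\ell$ on $R$. The induction hypothesis shows that $\Phi[\sigma\cup\{\ell\}]$ is true. If $\mathsf Q_j=\exists$, this suffices. If $\mathsf Q_j=\forall$, the two rings of level $j$ supply both values of $y_j$.

Taking $j=1$, $\sigma=\emptyset$ and $P=Q$ shows that $\Phi$ is true. ∎

### Proof of Theorem 5.8

**Upper bound.** Reduction does not increase the number of states, so assume that the flowchart is reduced for $\sim$. Every nonempty set $P$ of at most $m$ states is structured, because $\mathsf{Mov}(P)$ is thin and the singletons of $P$ form a $\mathsf{Mov}(P)$-sequence.

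If $m<|Q|\le2m-1$, split $Q$ into a set $P_1$ of $m-1$ states and a set $P_2$ of at most $m$ states. Then $K=\mathsf{Mov}(P_1)\cup\mathsf{Fin}$ is thin, and $P_1,P_2$ is a $K$-sequence. So $Q$ is structured in all cases, and Theorem 5.5 applies.

**Lower bound.** Let $|Q|=n\ge2m$. Take an action $p_q$ for each $q\in Q$, and let the atoms be all maps $\alpha\colon Q\to Q+\{\checkmark\}$. Put $\delta(q,\alpha)=\checkmark$ if $\alpha(q)=\checkmark$, and $\delta(q,\alpha)=(p_q,\alpha(q))$ otherwise. With any initial state, this flowchart is reduced for $\approx$.

Suppose that $Q$ has a decomposition $P_1,\dots,P_r$ with thin set $K$. Put $R=P_1\cup\dots\cup P_{r-1}$, and choose $z\in P_r\setminus R$. Let $\alpha$ send $z$ to $\checkmark$ and all other states to $z$. Then $K$ contains $(\alpha,\checkmark)$ and the moves $(\alpha,(p_q,z))$ for all $q\in R$. Hence $|R|\le m-1$.

Next choose $y\notin P_r$, and let $\beta$ be the constant map with value $y$. The thin set $\mathsf{Exit}(P_r)$ contains $(\beta,(p_q,y))$ for all $q\in P_r$. Hence $|P_r|\le m$.

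Together these give $n\le2m-1$, a contradiction. So $Q$ is not structured, and by Theorem 5.5 the flowchart is not language equivalent to any while program with an $m$-valued flag. ∎
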